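\documentclass[reqno]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\data}{\mathrm{data}}

\title[Spectral expansion for periodic Schr\"odinger operators]{A short proof of the spectral expansion for periodic Schr\"odinger operators}
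\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Armstrong and Venkatraman on the asymptotic expansion of the eigenvalues and eigenfunctions of a periodic divergence-form operator with a confining potential. One recursion treats eigenvalues of any multiplicity. For a fixed simple eigenvalue, the error improves from $\e^{c\log|\log\e|}$ to $\exp(-c\e^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary}

This paper concerns the behavior, as $\e\to0$, of the spectrum of
\begin{equation*}
\cL_\e:=-\nabla\cdot\ba\bigl(\tfrac{\cdot}{\e}\bigr)\nabla+W\qquad\text{in }L^2(\RR^d),
\end{equation*}
where $\ba$ is periodic, symmetric and uniformly elliptic, and $W$ grows quadratically. Its eigenvalues $\lambda_{\e,j}$ converge to the eigenvalues $\lambda_{0,j}$ of the homogenized operator
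\begin{equation*}
\cL_0:=-\nabla\cdot\ahom\nabla+W.
\end{equation*}
The problem is to find all the corrections in powers of $\e$, with error bounds that remain explicit when $j$ is large.

\smallskip

In bounded domains, the convergence of the spectrum goes back to Kesavan~\cite{Ke}, and Kenig, Lin and Shen~\cite{KLS} obtained the rate $C\e\lambda_{0,j}^{3/2}$. There, boundary layers already enter the first correction~\cite{SV,MV,Pr,Zh}. In the whole space, Borisov~\cite{Bo} constructed complete expansions near a fixed isolated eigenvalue for elliptic systems whose coefficients depend on slow and fast variables.

\smallskip

For the operator $\cL_\e$, Armstrong and Venkatraman~\cite{AV} gave an expansion which is quantitative in the eigenvalue as well. Let $\lambda$ be a simple eigenvalue of $\cL_0$, let $\gamma$ be its distance to the rest of the spectrum, and put $\delta=\e\lambda^{3/2}/\gamma$. Their main theorem~\cite[Theorem~1.3]{AV} says that, for small $\delta$, the expansion of order $P\approx\log|\log\delta|$ approximates the eigenvalue, and the eigenfunction in $H^1$, to within $C\gamma\delta^{c\log|\log\delta|}$. The proof uses analyticity estimates with Gaussian weights, followed by a joint induction over triply indexed correctors, fluxes and homogenized tensors. Its constants grow doubly exponentially in $P$.

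\smallskip

We prove this theorem by a shorter argument, which rests on three observations.
\begin{itemize}
\item It suffices to estimate the whole coefficient $u_p(x,y)$ of $\e^p$ in the two-scale expansion. No bounds on individual correctors or tensors are needed.
\item If the order $P$ is fixed first, one can use norms in which a derivative and a power of $|x|$ each cost a factor $K\approx P\lambda^{1/2}$. One energy estimate then controls all the derivatives we need, with a constant independent of $P$.
\item Since the third-order homogenized operator vanishes, each step of the recursion costs only $\gamma^{-1/2}$. With this scaling the induction reduces to one scalar inequality.
\end{itemize}
The argument allows $P$ to be as large as $c\delta^{-1/2}$, and it applies to a multiple eigenvalue once numbers are replaced by matrices. It also yields a brief proof of the whole-space version of the estimate of~\cite{KLS}, which is used without proof in~\cite{AV}.

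\smallskip

Most of the ingredients are classical. The two-scale hierarchy is that of~\cite{BLP}, and its justification by approximate eigenfunctions is the method of Vishik and Lyusternik (see~\cite{OSY}). The vanishing of the third-order term is well known (see~\cite{COV} and~\cite[Lemma~2.1]{AV}). Kamotski, Matthies and Smyshlyaev~\cite{KMS} obtained exponentially small errors by optimal truncation for the equation without a potential. We also borrow Agmon's weighted energy identity~\cite{Ag}, the argument behind the $\sin\Theta$ theorem of Davis and Kahan~\cite{DK}, and Bloch's effective matrix for a degenerate eigenvalue~\cite{Bl}. What we need from these works is proved below, and no result of~\cite{AV} is used.

\subsection{Statements of the main results}

We assume that $\ba$ is a measurable, $\ZZ^d$-periodic field of symmetric matrices with $I\le\ba\le\theta I$. We assume that $W\in C^\infty(\RR^d)$ satisfies, for positive constants $\Lambda,\Lambda_\pm$ and every multi-index $\beta$,
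\begin{equation}\label{e.W}
\Lambda_-|x|^2\le W(x)\le\Lambda_+|x|^2,\qquad
|\partial^\beta W(x)|\le|\beta|!\,\Lambda^{|\beta|}(1+|x|^2).
\end{equation}
These hypotheses follow from those of~\cite{AV}. The letters $c$ and $C$ denote positive constants which may change at each occurrence and depend only on $\data:=(d,\theta,\Lambda,\Lambda_-,\Lambda_+)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\RR^d)$.

For $\e\ge0$, the operator $\cL_\e$ is defined by its quadratic form on $\{v\in H^1(\RR^d):|x|v\in L^2(\RR^d)\}$. Its eigenvalues are $\lambda_{\e,1}\le\lambda_{\e,2}\le\cdots$. We fix an eigenvalue $\lambda=\lambda_{0,j}=\dots=\lambda_{0,j+N-1}$ of $\cL_0$ of multiplicity $N$, and let $\gamma$ be its distance to the rest of the spectrum of $\cL_0$. Comparison with the harmonic oscillator by the min-max principle gives $c\,i^{1/d}\le\lambda_{\e,i}\le C\,i^{1/d}$ for all $i$ and $\e\ge0$. In particular,
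\begin{equation}\label{e.gap}
\lambda\ge c\qquad\text{and}\qquad\gamma\le\lambda_{0,j+N}\le C\lambda.
\end{equation}
Given $\e>0$ and an integer $P\ge1$, we set
\begin{equation*}
\delta:=\frac{\e\lambda^{3/2}}{\gamma},\qquad
\eta:=\frac{P^2\e\lambda}{\gamma^{1/2}}=P^2\delta\Bigl(\frac\gamma\lambda\Bigr)^{1/2}\le CP^2\delta.
\end{equation*}

Suppose first that $N=1$, and let $\phi$ be a normalized eigenfunction. In Section~\ref{ss.construction} we construct numbers $\mu_p$ and functions $u_p(x,y)$, independent of $\e$ and $P$, with $u_0=\phi$. We define
\begin{equation}\label{e.w}
\widetilde\lambda_\e:=\lambda+\sum_{p=2}^P\e^p\mu_p,\qquad
w_\e(x):=\sum_{p=0}^P\e^pu_p\Bigl(x,\frac x\e\Bigr).
\end{equation}
These are the expansions constructed in~\cite{AV}; see Remark~\ref{r.same}.

\begin{theorem}\label{t.simple}
There exist $c(\data)>0$ and $C(\data)<\infty$ such that the following holds. If $N=1$ and $P^2\delta\le c$, then $\lambda_{\e,j}$ is simple, it has an eigenfunction $\psi_\e$ with $(\phi,\psi_\e)=1$, and
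\begin{equation}\label{e.simple}
\frac1\gamma|\lambda_{\e,j}-\widetilde\lambda_\e|+\|\psi_\e-w_\e\|\le(C\eta)^{P+1},\qquad
\|\nabla(\psi_\e-w_\e)\|\le\lambda^{1/2}(C\eta)^P.
\end{equation}
\end{theorem}

The theorem of Armstrong and Venkatraman is part~(i) of the following consequence.

\begin{corollary}\label{c.AV}
Let $N=1$ and $\mathrm{Err}:=\gamma^{-1}\bigl(|\lambda_{\e,j}-\widetilde\lambda_\e|+\|\psi_\e-w_\e\|_{H^1(\RR^d)}\bigr)$.
\begin{enumerate}
\item[(i)] For each $\kappa\in(0,1]$ there exists $\delta_0(\kappa,\data)>0$ such that, if $\delta\le\delta_0$ and $P=\lfloor\kappa\log|\log\delta|\rfloor$, then $\lambda_{\e,j}$ is simple and $\mathrm{Err}\le\delta^{\frac\kappa2\log|\log\delta|}$.
\item[(ii)] There exists $c(\data)>0$ such that, if $P=\lfloor c\delta^{-1/2}\rfloor\ge2$, then $\mathrm{Err}\le\exp(-P)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $P\ge2$, \eqref{e.gap} gives $(1+\lambda^{1/2})(\gamma/\lambda)^{P/2}\le C^P\gamma$. Thus \eqref{e.simple} implies $\mathrm{Err}\le(CP^2\delta)^P$. In~(i), for small $\delta_0$, we have $P\ge2$, $P\ge\frac23\kappa\log|\log\delta|$ and $CP^2\delta\le\delta^{3/4}$. In~(ii), for small $c$, we have $CP^2\delta\le\exp(-1)$.
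\end{proof}

For general $N$, let $\Phi=(\phi_1,\dots,\phi_N)$ be an orthonormal basis of the eigenspace, written as a row. Operators act on rows entry by entry. Any norm is extended to rows by $\|F\|:=\sup\{\|F\xi\|:\xi\in\RR^N,\ |\xi|=1\}$. We write $(F,F')$ for the matrix of inner products of the entries of two rows, and $|M|$ for the operator norm of a matrix. With these conventions, linear and bilinear estimates extend to rows with the same constants.

The construction now produces rows $u_p$, with $u_0=\Phi$, and $N\times N$ matrices $M_p$. We define the row $w_\e$ by~\eqref{e.w}.

\begin{theorem}\label{t.cluster}
There exist $c(\data)>0$ and $C(\data)<\infty$ such that, if $P^2\delta\le c$, then the eigenvalues of $\cL_\e$ within distance $\gamma/2$ of $\lambda$ are exactly $\lambda_{\e,j},\dots,\lambda_{\e,j+N-1}$. The span of their eigenfunctions has a unique basis $\Psi_\e$ with $(\Phi,\Psi_\e)=I$. If the matrix $\bM_\e$ is defined by $(\cL_\e-\lambda)\Psi_\e=\Psi_\e\bM_\e$, then
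\begin{equation*}
\frac1\gamma\Bigl|\bM_\e-\sum_{p=2}^P\e^pM_p\Bigr|+\|\Psi_\e-w_\e\|\le(C\eta)^{P+1},\qquad
\|\nabla(\Psi_\e-w_\e)\|\le\lambda^{1/2}(C\eta)^P.
\end{equation*}
\end{theorem}

Theorem~\ref{t.simple} is the case $N=1$, with $\mu_p=M_p$. For every $N$, the choice $P=1$ gives $|\lambda_{\e,j+r}-\lambda|\le C\e^2\lambda^2$ for $0\le r<N$. This implies the eigenvalue bounds $C\e^2\lambda^3/\gamma$ of~\cite[Theorems~1.1 and~1.4]{AV}, with no assumption on how $\lambda$ splits. When $\lambda$ splits completely at order $\e^2$, each branch can be expanded separately.

\begin{theorem}\label{t.branches}
The matrix $M_2$ is symmetric. Suppose that its eigenvalues are simple and at least $\sigma\lambda^2$ apart, where $\sigma\in(0,1]$. Fix $0\le r<N$, and let $\mu_2$ be the $(r+1)$th smallest of them, with unit eigenvector $\xi_0$. There exist $\mu_3,\mu_4,\ldots\in\RR$ and $\xi_1,\xi_2,\ldots\in\RR^N$, independent of $\e$ and $P$, such that the following holds. If $P^2\delta\le c$ and $\eta\le c\sigma$, then the conclusions of Theorem~\ref{t.simple} hold for $\lambda_{\e,j+r}$, with $\phi$, $u_p$ and $\eta$ replaced by $\Phi\xi_0$, $\sum_{l=0}^pu_l\xi_{p-l}$ and $\eta/\sigma$.
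\end{theorem}

\begin{remark}\label{r.compare}
Our statements differ from those printed in~\cite{AV} in the following respects.
\begin{enumerate}
\item[(a)] In the statement of~\cite[Theorem~1.3]{AV}, the sum over $k$ in~\eqref{e.AVform} below starts at $k=2$, while in its proof it starts at $k=0$. We follow the proof, since the terms with $k=0$ contain the classical correctors. We also read the three constants called $c$ in that statement as distinct constants.
\item[(b)] The eigenfunction estimate of~\cite[Theorem~1.1]{AV} holds in $L^2$, by~\eqref{e.simple} with $P=1$. It holds in $H^1$ once the term $\e^2u_2$ is included, by~\eqref{e.simple} with $P=2$. Without that term it is false; see Section~\ref{ss.example}.
\item[(c)] For $N>1$, the splitting is governed by $M_2$. The matrix $\mathbb D$ of~\cite[Lemma~5.1]{AV} is only a part of $M_2$; see Section~\ref{ss.example}. We impose one normalization condition on each eigenfunction rather than $N$, since its eigenspace is a line. Finally, our bounds for individual branches depend on $\sigma$. No such dependence is displayed in~\cite[Theorems~1.4 and~1.5]{AV}, although the construction there divides by differences of eigenvalues of $\mathbb D$. We do not prove bounds for individual branches that are uniform in $\sigma$. Our uniform result is Theorem~\ref{t.cluster}.
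\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{The second and third order homogenized operators}\label{ss.operators}

Let $\cS$ be the space of real Schwartz functions on $\RR^d$. For $s\in\{-1,0,1\}$, let $\cS^s$ be the space of finite sums of products $f(x)g(y)$ with $f\in\cS$ and $g\in H^s(\TT^d)$. For $F\in\cS^s$, we denote by $\langle F\rangle\in\cS$ its mean in $y$, and we set $F^\e(x):=F(x,x/\e)$. This is a distribution if $s=-1$, and it lies in the form domain of $\cL_\e$ if $s=1$.

Define operators from $\cS^1$ to $\cS^{-1}$ by
\begin{gather*}
A_0:=-\nabla_y\cdot\ba(y)\nabla_y,\qquad
A_1:=-\nabla_x\cdot\ba(y)\nabla_y-\nabla_y\cdot\ba(y)\nabla_x,\\
A_2:=-\nabla_x\cdot\ba(y)\nabla_x+W(x)-\lambda.
\end{gather*}
In this subsection and in Lemma~\ref{l.elliptic}, $\lambda$ may be any nonnegative number. By the chain rule,
\begin{equation}\label{e.chain}
(\cL_\e-\lambda)F^\e=\bigl((\e^{-2}A_0+\e^{-1}A_1+A_2)F\bigr)^\e\qquad\text{for }F\in\cS^1.
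\end{equation}
Let $G:\cS^{-1}\to\cS^1$ be the solution operator of the cell problem: $A_0GF=F-\langle F\rangle$ and $\langle GF\rangle=0$. The first-order corrector $\bchi=(\chi_1,\dots,\chi_d)$ consists of the mean-zero periodic solutions of $\nabla\cdot\ba(e_i+\nabla\chi_i)=0$. The homogenized matrix is given by $\ahom e_i=\langle\ba(e_i+\nabla\chi_i)\rangle$. It is symmetric, and $I\le\ahom\le\theta I$. Finally, set
\begin{gather*}
B:=A_2-A_1GA_1,\\
T:=-BGA_1-A_1GA_2=A_1GA_1GA_1-A_2GA_1-A_1GA_2.
\end{gather*}

\begin{lemma}\label{l.algebra}
For $U\in\cS$, we have $\langle A_1U\rangle=0$, $\langle BU\rangle=(\cL_0-\lambda)U$ and $\langle TU\rangle=0$.
\end{lemma}

\begin{proof}
Since $A_1U=-\nabla_y\cdot\ba\nabla U$, its mean vanishes and $-GA_1U=\bchi\cdot\nabla U$. The second identity then follows from the definition of $\ahom$.

Multiplication by $W-\lambda$ contributes nothing to $\langle TU\rangle$, because $G$ annihilates functions of $x$ alone and takes values of mean zero. Each remaining term contains exactly three derivatives in $x$, and its coefficients do not depend on $x$. Hence $U\mapsto\langle TU\rangle$ has the form $\sum_{|\alpha|=3}t_\alpha\partial^\alpha$ with $t_\alpha\in\RR$, and is antisymmetric. It is also symmetric, since $A_1$, $A_2$ and $G$ are symmetric on $\RR^d\times\TT^d$ and reversing the order of the factors leaves $T$ unchanged. So it is zero.
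\end{proof}

\subsection{Weighted norms and two-scale functions}

Given a parameter $K\ge1$, let $\omega(x):=\max\{1,|x|/K\}$ and, for integers $k\ge0$,
\begin{equation*}
\|F\|_{k,s}:=\max_{|\alpha|\le k}K^{-|\alpha|}\bigl\|\omega^k\partial_x^\alpha F\bigr\|_{L^2(\RR^d;H^s(\TT^d))}.
\end{equation*}
For functions of $x$ alone we drop the index $s$. These norms are nondecreasing in $k$ and $s$. Since $G$ acts only in $y$, the energy estimate on $\TT^d$ gives the second of the bounds
\begin{equation}\label{e.basic}
\|\partial_{x_i}F\|_{k,s}\le K\|F\|_{k+1,s},\qquad
\|GF\|_{k,1}+\|\langle F\rangle\|_k\le C\|F\|_{k,-1}.
\end{equation}
We give $H^1(\RR^d)$ the norm $\|v\|_+:=(\|v\|^2+K^{-2}\|\nabla v\|^2)^{1/2}$, and denote the dual norm by $\|\cdot\|_-$.

\begin{lemma}\label{l.trace}
Suppose that $\e K\le1$. Then, for $F\in\cS^0$ and $F\in\cS^{-1}$ respectively,
\begin{equation}\label{e.trace}
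\|F^\e\|\le C\|F\|_{d,0},\qquad\|F^\e\|_-\le C\|F\|_{d+1,-1}.
\end{equation}
If $U\in\cS$, $F\in\cS^0$ and $\langle F\rangle=0$, then, for every $k\ge0$,
\begin{equation}\label{e.osc}
|(U,F^\e)|\le C(C\e K)^k\|U\|_k\|F\|_{d+k,0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\square$ be a cell of the lattice $\e\ZZ^d$. For $x\in\square$, the Sobolev inequality gives
\begin{equation*}
|F(x,y)|^2\le C\e^{-d}\sum_{|\alpha|\le d}\e^{2|\alpha|}\int_\square|\partial_x^\alpha F(x',y)|^2\,dx'.
\end{equation*}
Put $y=x/\e$, integrate over $x\in\square$ and sum over the cells. This proves the first bound.

Next, let $H:=\nabla_y\Delta_y^{-1}(F-\langle F\rangle)$. Then $\langle H\rangle=0$, $\|H\|_{k,0}\le C\|F\|_{k,-1}$ and
\begin{equation*}
F^\e=\langle F\rangle+\e\nabla\cdot(H^\e)-\e(\nabla_x\cdot H)^\e.
\end{equation*}
So the second bound follows from the first. If $\langle F\rangle=0$, the same identity gives $(U,F^\e)=-\e(\nabla U,H^\e)-\e(U,(\nabla_x\cdot H)^\e)$, and \eqref{e.osc} follows by induction on $k$.
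\end{proof}

In particular, both sides of~\eqref{e.chain} belong to $H^{-1}(\RR^d)$. By density, that identity may be tested with any function in the form domain.

\section{Estimates for the Homogenized Operator}

\subsection{Elliptic estimates}

The next lemma contains all the regularity theory that we use.

\begin{lemma}\label{l.elliptic}
There exist $C_0(\data),C_1(\data)\ge1$ such that, if $n\ge1$, $K\ge C_0n$ and $0\le k\le n$, then
\begin{equation}\label{e.elliptic}
\|U\|_k\le C_1\bigl(\|U\|+K^{-2}\|\cL_0U\|_k\bigr)\qquad\text{for }U\in\cS,
\end{equation}
and, if also $\lambda\le K^2$,
\begin{equation}\label{e.Ai}
\|A_iF\|_{k,-1}\le CK^i\|F\|_{k+i,1}\qquad\text{for }F\in\cS^1\text{ and }i=1,2.
\end{equation}
Moreover, if $U\in L^2(\RR^d)$ and $(\cL_0-\lambda)U\in\cS$, then $U\in\cS$.
\end{lemma}

\begin{proof}
\emph{Step 1. The potential.} For $|\alpha|\le k$, write $U_\alpha:=K^{-|\alpha|}\omega^k\partial^\alpha U$. By the Leibniz rule and~\eqref{e.W},
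\begin{equation}\label{e.commutator}
K^{-|\alpha|}\omega^k\bigl|[\partial^\alpha,W]U\bigr|\le(1+|x|^2)\sum_{0\ne\beta\le\alpha}\binom\alpha\beta|\beta|!\Bigl(\frac\Lambda K\Bigr)^{|\beta|}|U_{\alpha-\beta}|.
\end{equation}
For $C_0\ge2\Lambda$, the coefficients in this sum add up to
\begin{equation*}
\sum_{l=1}^{|\alpha|}\binom{|\alpha|}{l}l!\Bigl(\frac\Lambda K\Bigr)^l\le\sum_{l\ge1}\Bigl(\frac{n\Lambda}K\Bigr)^l\le\frac{2\Lambda}{C_0}.
\end{equation*}
The same computation applies to $F$. Since $1+|x|^2\le2K^2\omega^2$, it gives $\|WF\|_{k,s}\le CK^2\|F\|_{k+2,s}$. Together with~\eqref{e.basic}, this proves~\eqref{e.Ai}.

\smallskip

\emph{Step 2. The energy estimate.} Let $f$ be smooth and $\zeta$ be Lipschitz with compact support. Integration by parts gives
\begin{equation}\label{e.agmon}
\int\nabla(\zeta f)\cdot\ahom\nabla(\zeta f)+W\zeta^2f^2=\int\zeta^2f\,\cL_0f+f^2\,\nabla\zeta\cdot\ahom\nabla\zeta.
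\end{equation}
This also holds for $f=K^{-|\alpha|}\partial^\alpha U\in\cS$ and $\zeta=\omega^k$, and then $|\nabla\zeta|\le\zeta$ because $k\le K$. Put
\begin{equation*}
E^2:=\max_{|\alpha|\le k}\int|\nabla U_\alpha|^2+(1+|x|^2)U_\alpha^2.
\end{equation*}
Using $\cL_0\partial^\alpha U=\partial^\alpha\cL_0U-[\partial^\alpha,W]U$, \eqref{e.commutator} and the Cauchy--Schwarz inequality, we obtain
\begin{equation*}
cE^2\le\|U\|_k\|\cL_0U\|_k+\frac{2\Lambda}{C_0}E^2+C\|U\|_k^2.
\end{equation*}
For large $C_0$, the middle term is absorbed by the left side.

On the other hand, $\|U\|_k\le\|U\|+2E/K$. Indeed, $|U_0|\le|U|+K^{-1}|x||U_0|$, and if $\alpha_i\ge1$, then $|U_\alpha|\le K^{-1}(|\nabla U_{\alpha-e_i}|+|U_{\alpha-e_i}|)$. Since $\|U\|\le\|U\|_k$, it follows that
\begin{equation*}
\|U\|_k^2\le2\|U\|\|U\|_k+CK^{-2}\bigl(\|U\|_k\|\cL_0U\|_k+\|U\|_k^2\bigr).
\end{equation*}
For large $C_0$ the last term is absorbed as well, and we get~\eqref{e.elliptic}.

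\smallskip

\emph{Step 3. Rapid decay.} Suppose that $f\in L^2$ is smooth and that $\omega^l(\cL_0-\lambda)f\in L^2$ for every $l$. In~\eqref{e.agmon}, take $\zeta=\omega^l\zeta_0(\cdot/\rho)$, where $\zeta_0$ is a cutoff function, and let $\rho\to\infty$. This shows that if $\omega^lf\in L^2$, then $\omega^{l+1}f$ and $\omega^l\nabla f$ belong to $L^2$. Hence they do so for every $l$. In the last assertion of the lemma, $U$ is smooth by interior regularity. Since $[\partial^\alpha,W]$ has order less than $|\alpha|$, we may apply this observation to $f=\partial^\alpha U$ by induction on $|\alpha|$. Thus $U\in\cS$.
\end{proof}

\subsection{Spectral estimates}

We enlarge $C_0$ so that $C_0^2\ge2C_1$ and, by~\eqref{e.gap}, $\gamma\le C_0^2\lambda$. Let $\cE_\e(L)$ be the span of the eigenfunctions of $\cL_\e$ with eigenvalues at most $L$. Let $R$ be the inverse of $\cL_0-\lambda$ on the orthogonal complement of its kernel, extended by zero on the kernel. By Lemma~\ref{l.elliptic}, $\cE_0(L)\subset\cS$ and $R\cS\subset\cS$.

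\begin{corollary}\label{c.spectral}
If $n\ge1$, $K\ge C_0\max\{n,L^{1/2}\}$ and $0\le k\le n$, then
\begin{equation}\label{e.bernstein}
\|U\|_k\le C\|U\|\qquad\text{for }U\in\cE_0(L).
\end{equation}
If also $\lambda\le L$, then $\|RF\|_k\le C\gamma^{-1}\|F\|_k$ for $F\in\cS$.
\end{corollary}

\begin{proof}
The space $\cE_0(L)$ is finite-dimensional and invariant under $\cL_0$. So the best constant $\Gamma$ in~\eqref{e.bernstein} is finite, and \eqref{e.elliptic} gives $\Gamma\le C_1(1+K^{-2}L\Gamma)\le C_1+\Gamma/2$.

Now let $U=RF$. Then $\|U\|\le\gamma^{-1}\|F\|$ and $\cL_0U=\lambda U+F-\Phi(\Phi,F)$. By~\eqref{e.elliptic} and~\eqref{e.bernstein}, we have $\|U\|_k\le C(\gamma^{-1}+K^{-2})\|F\|_k+\frac12\|U\|_k$. It remains to note that $\gamma\le K^2$.
\end{proof}

\subsection{Zeroth order estimates for eigenvalues}

The following analogue of the estimate of~\cite{KLS} tells us which eigenvalues of $\cL_\e$ lie near $\lambda$.

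\begin{proposition}\label{p.zeroth}
For every $i\ge1$ and $\e>0$, we have $|\lambda_{\e,i}-\lambda_{0,i}|\le C\e\lambda_{0,i}^{3/2}$.
\end{proposition}

\begin{proof}
Label the operators $\cL_0$ and $\cL_\e$ as $\cH$ and $\cH'$, in such a way that their $i$th eigenvalues satisfy $\nu\le\nu'$. Their quadratic forms are within a factor $\theta$ of each other, so $\nu'\le\theta\nu$. Take $L:=4\theta\nu$, $n:=d+5$ and $K:=C_0\max\{n,L^{1/2}\}\le C\lambda_{0,i}^{1/2}$. It suffices to show that $\nu'-\nu\le C\e K^3$. Since $\nu'\le K^2$, we may assume that $\e K\le1$.

\smallskip

\emph{Step 1.} We claim that
\begin{equation}\label{e.weak}
|(\cL_0U,v)-(U,\cL_\e v)|\le C\e K^3\|U\|\|v\|\qquad\text{for }U\in\cE_0(L),\ v\in\cE_\e(L).
\end{equation}
Use the operators of Section~\ref{ss.operators} with $\lambda=0$. Put $V_1:=-GA_1U$, $V_2:=-GBU$ and $V:=U+\e V_1+\e^2V_2$. By~\eqref{e.chain} and Lemma~\ref{l.algebra},
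\begin{equation*}
\cL_\e V^\e=\cL_0U+\e\bigl(A_1V_2+A_2V_1+\e A_2V_2\bigr)^\e.
\end{equation*}
Hence \eqref{e.basic}, \eqref{e.trace}, \eqref{e.Ai} and \eqref{e.bernstein} give
\begin{equation*}
\|V^\e-U\|\le C\e K\|U\|,\qquad\|\cL_\e V^\e-\cL_0U\|_-\le C\e K^3\|U\|.
\end{equation*}
The claim follows from $(\cL_\e V^\e,v)=(V^\e,\cL_\e v)$, because $\|v\|_+\le2\|v\|$ and $\|\cL_\e v\|\le K^2\|v\|$.

\smallskip

\emph{Step 2.} Let $Y$ be the spectral subspace of $\cH$ for $[0,\nu]$, let $Y'$ be that of $\cH'$ for $[\nu',L]$, and let $X:Y\to Y'$ be the restriction to $Y$ of the orthogonal projection onto $Y'$. Since $\dim Y\ge i$, some unit vector $f\in Y$ is orthogonal to the first $i-1$ eigenfunctions of $\cH'$. The quadratic form of $\cH'$ at $f$ is at most $\theta\nu=L/4$, so $\|Xf\|^2\ge3/4$. Therefore, in operator norm,
\begin{equation*}
\tfrac12(\nu'-\nu)\le(\nu'-\nu)\|X\|\le\|\cH'X\|-\|X\cH\|\le\|\cH'X-X\cH\|.
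\end{equation*}
By~\eqref{e.weak}, the right side is at most $C\e K^3$.
\end{proof}

\section{Expansions for Eigenvalues and their Eigenfunctions}

In this section we prove Theorem~\ref{t.cluster}. A reader interested only in simple eigenvalues may take every row to be a function and every matrix to be a number.

\subsection{Construction of the expansion}\label{ss.construction}

Insert the formal series $\sum_{p\ge0}\e^pu_p^\e$ and $\sum_{p\ge2}\e^pM_p$ into the equation $(\cL_\e-\lambda)\Psi_\e=\Psi_\e\bM_\e$. By~\eqref{e.chain}, this leads to the hierarchy
\begin{equation}\label{e.hierarchy}
A_0u_p+A_1u_{p-1}+A_2u_{p-2}=m_{p-2},\qquad\text{where}\quad m_p:=\sum_{k=2}^pu_{p-k}M_k.
\end{equation}
Empty sums and terms with a negative index are zero. We write $u_p=U_p+v_p$ with $U_p=\langle u_p\rangle$. Starting from $U_0:=\Phi$, $v_0:=0$ and $M_0:=0$, we define, for $p\ge1$,
\begin{equation}\label{e.recursion}
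\left\{
\begin{aligned}
v_p&:=G(m_{p-2}-A_1u_{p-1}-A_2u_{p-2}),\\
F_p&:=\sum_{k=2}^{p-1}U_{p-k}M_k-\bigl\langle Tv_{p-1}+A_1Gm_{p-1}+BG(m_{p-2}-A_2u_{p-2})\bigr\rangle,\\
U_p&:=RF_p,\qquad M_p:=-(\Phi,F_p).
\end{aligned}
\right.
\end{equation}
The first two lines involve only indices less than $p$, and the entries of $u_p$ lie in $\cS^1$. We have $(\Phi,U_p)=0$ for $p\ge1$. Also $F_1=0$, so that $U_1=0$, $M_1=0$ and $u_1=\bchi\cdot\nabla\Phi$.

Let us check~\eqref{e.hierarchy}. By the definition of $v_p$, it suffices to show that the two sides have the same mean. This is clear for $p\le1$. For $p\ge0$, substituting the formulas for $v_{p+1}$ and then $v_p$ gives
\begin{align*}
A_1v_{p+1}+A_2u_p&=Bu_p+A_1G(m_{p-1}-A_2u_{p-1})\\
&=BU_p+Tu_{p-1}+A_1Gm_{p-1}+BG(m_{p-2}-A_2u_{p-2}).
\end{align*}
Take the mean and apply Lemma~\ref{l.algebra} to $U_{p+1}$, $U_p$ and $U_{p-1}$. With $F_0:=0$, we find
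\begin{equation}\label{e.macro}
\langle A_1u_{p+1}+A_2u_p-m_p\rangle=(\cL_0-\lambda)U_p-\Phi M_p-F_p=0,
\end{equation}
which is the required identity at index $p+2$.

\begin{remark}\label{r.same}
For $N=1$ and $\mu_p=M_p$, this is the expansion of~\cite{AV}. To see this, define operators $X_q:\cS\to\cS^1$ by $X_0U:=U$ and
\begin{equation*}
X_q:=G\Bigl(\sum_{k=2}^{q-2}\mu_kX_{q-2-k}-A_1X_{q-1}-A_2X_{q-2}\Bigr)\qquad\text{for }q\ge1.
\end{equation*}
By induction, $u_p=\sum_{k=0}^pX_{p-k}U_k$, and $X_q$ is a differential operator in $x$ of the form $X_qU=\sum_{m=0}^q\nabla^mU:\bchi_{q,m}(x,y)$. Matching the coefficients of $\nabla^mU$ in the definition of $X_q$ gives the cell problems for the correctors $\bchi_{q,m,k}$ of~\cite[Section~4.3]{AV}, which do not depend on $k$. The vanishing of the left side of~\eqref{e.macro} is the macroscopic equation given there, and the normalization $(\phi,U_p)=0$ is the same. Thus our $\mu_p$ and $U_p$ agree with those of~\cite{AV}, and
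\begin{equation}\label{e.AVform}
u_p=\sum_{k=0}^p\sum_{m=0}^{p-k}\nabla^mU_k:\bchi_{p-k,m,k}.
\end{equation}
\end{remark}

\subsection{Regularity estimates}

\begin{proposition}\label{p.bounds}
Let $n\ge1$, $K\ge C_0\max\{n,\lambda^{1/2}\}$ and $\tau:=K^2\gamma^{-1/2}$. For $0\le3p\le n$,
\begin{equation}\label{e.bounds}
\|U_p\|_{n-3p}+\frac\tau K\|v_p\|_{n-3p,1}+\frac1\gamma|M_p|\le C^{p+1}\tau^p.
\end{equation}
\end{proposition}

\begin{proof}
Write the left side as $b_p\tau^p$. Then $b_0\le C$ by~\eqref{e.bernstein}. We have
\begin{equation}\label{e.scales}
\gamma^{1/2}\le K\le\tau\qquad\text{and}\qquad K^4=\gamma\tau^2,
\end{equation}
and in particular $\|u_p\|_{n-3p,1}\le b_p\tau^p$. For $p\ge1$, set
\begin{equation*}
s_p:=b_{p-1}+b_{p-2}+\sum_{\substack{0\le k,l<p\\ p-2\le k+l\le p}}b_kb_l.
\end{equation*}
By~\eqref{e.basic} and~\eqref{e.Ai}, the operators $A_1$, $A_2$, $B$ and $T$ lower the first index of the norm by $1$, $2$, $2$ and $3$, and cost factors $CK$, $CK^2$, $CK^2$ and $CK^3$, respectively. Estimating the terms of~\eqref{e.recursion} in order and using~\eqref{e.scales}, we get
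\begin{align*}
\|v_p\|_{n-3p,1}&\le C\bigl(\gamma+K\tau+K^2\bigr)\tau^{p-2}s_p\le CK\tau^{p-1}s_p,\\
\|F_p\|_{n-3p}&\le C\bigl(\gamma\tau^2+K^4+K\gamma\tau+K^2\gamma+K^4\bigr)\tau^{p-2}s_p\le C\gamma\tau^ps_p.
\end{align*}
Corollary~\ref{c.spectral} and $|M_p|\le\|F_p\|$ now give $b_p\le Cs_p$.

For $0<z\le1$, let $g_p:=\sum_{q=1}^pb_qz^q$, with $g_0=0$. Multiplying $b_q\le Cs_q$ by $z^q$ and summing, we find a constant $C_2(\data)\ge1$ such that
\begin{equation*}
g_p\le C_2\bigl(z(1+g_{p-1})^2+g_{p-1}^2\bigr).
\end{equation*}
For $z=(4C_2)^{-2}$, induction gives $g_p\le(2C_2)^{-1}$. Hence $b_p\le(4C_2)^{2p}$ for $p\ge1$.
\end{proof}

\subsection{Higher order expansions}

\begin{proof}[Proof of Theorems~\ref{t.simple} and~\ref{t.cluster}]
We carry the expansion to order $Q:=P+5$. Let $n:=4Q+d$ and $K:=C_3P\lambda^{1/2}$, with $C_3(\data)$ large enough for Proposition~\ref{p.bounds} to apply. Then $\e K\le\e\tau=C_3^2\eta$. Since $\eta\le CP^2\delta$, we can choose $c$ so that $\e K\le1$ and each of the quantities $C\eta$ below is at most $\frac12$. Fixed powers of $P$ will be absorbed into $C^P$.

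For $1\le p\le Q$, Proposition~\ref{p.bounds} gives
\begin{equation}\label{e.terms}
\e^p\|u_p\|_{Q+d,1}+\gamma^{-1}\e^p|M_p|\le(C\eta)^p,\qquad
\e^{p-1}\|v_p\|_{Q+d,1}\le CK(C\eta)^{p-1}.
\end{equation}
Since $\nabla(u_p^\e)=(\nabla_xu_p)^\e+\e^{-1}(\nabla_yv_p)^\e$, it follows from~\eqref{e.trace} that
\begin{equation}\label{e.terms.x}
\e^p\|u_p^\e\|\le(C\eta)^p,\qquad\e^p\|\nabla(u_p^\e)\|\le CK(C\eta)^{p-1}.
\end{equation}
Set $u:=\sum_{p=0}^Q\e^pu_p$ and $M:=\sum_{p=2}^Q\e^pM_p$. Then $\|u^\e\|_+\le C$ and $|M|\le C\gamma\eta^2$.

\smallskip

\emph{Step 1. The residual.} By~\eqref{e.chain} and~\eqref{e.hierarchy},
\begin{equation}\label{e.quasi}
(\cL_\e-\lambda)u^\e=u^\e M+S^\e,
\end{equation}
where
\begin{equation*}
S:=\e^{Q-1}(A_1u_Q+A_2u_{Q-1})+\e^QA_2u_Q-\sum_{\substack{0\le k,l\le Q\\ k+l\ge Q-1}}\e^{k+l}u_lM_k.
\end{equation*}
By \eqref{e.Ai}, \eqref{e.bounds} and~\eqref{e.scales}, we have $\|S\|_{d+1,-1}\le K\tau(C\eta)^{P+4}$. Three of these powers of $\eta$ compensate for the prefactor: $K\tau\eta^3=\gamma(C_3P^3\delta)^3\le C\gamma P^3$. Hence, by~\eqref{e.trace},
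\begin{equation}\label{e.residual}
\|S^\e\|_-\le\gamma(C\eta)^{P+1}.
\end{equation}

\smallskip

\emph{Step 2. Projection onto the eigenfunctions.} By Proposition~\ref{p.zeroth} and~\eqref{e.gap}, $|\lambda_{\e,i}-\lambda_{0,i}|\le C\delta\gamma<\gamma/2$ for $i\le j+N$. This proves the first assertion of Theorem~\ref{t.cluster}. Let $\Pi$ be the spectral projection of $\cL_\e$ for these $N$ eigenvalues, and let $R_\e$ be the inverse of $\cL_\e-\lambda$ on the range of $1-\Pi$, extended by zero.

Each of the other eigenvalues $\nu$ of $\cL_\e$ satisfies $1+K^{-2}\nu\le C\gamma^{-1}|\nu-\lambda|$. With $J:=(1+K^{-2}\cL_\e)^{1/2}$, we have $\|v\|_+\le\|Jv\|$ and, by duality, $\|J^{-1}f\|\le\|f\|_-$. The spectral theorem therefore gives
\begin{equation}\label{e.resolvent}
\|R_\e f\|_+\le C\gamma^{-1}\|f\|_-,\qquad\|\Pi f\|\le C\|f\|_-.
\end{equation}
Let $h:=(1-\Pi)u^\e$. Applying $R_\e$ to~\eqref{e.quasi} gives $h=R_\e(hM+S^\e)$. Since $|M|\le C\gamma\eta^2$, the term $hM$ can be absorbed, and \eqref{e.residual} yields $\|h\|_+\le(C\eta)^{P+1}$.

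\smallskip

\emph{Step 3. Normalization.} Since $(\Phi,U_p)=0$ for $p\ge1$, the matrix $Z:=(\Phi,\Pi u^\e)$ satisfies
\begin{equation*}
Z-I=\sum_{p=1}^Q\e^p(\Phi,v_p^\e)-(\Phi,h).
\end{equation*}
By~\eqref{e.osc} with $k=P$, \eqref{e.bernstein} and~\eqref{e.terms}, we get $|Z-I|\le(C\eta)^{P+1}\le\frac12$. Thus $\Psi_\e:=(\Pi u^\e)Z^{-1}$ satisfies $(\Phi,\Psi_\e)=I$. Its $N$ entries are then linearly independent, so it is the unique basis of the range of $\Pi$ with this property.

Apply $\Pi$ to~\eqref{e.quasi} and pair the result with $\Phi$, to get $\bM_\e Z=ZM+(\Phi,\Pi S^\e)$. Hence
\begin{align*}
\bM_\e-M&=\bigl((Z-I)M-M(Z-I)+(\Phi,\Pi S^\e)\bigr)Z^{-1},\\
\Psi_\e-u^\e&=\bigl(u^\e(I-Z)-h\bigr)Z^{-1}.
\end{align*}
The preceding bounds give $\gamma^{-1}|\bM_\e-M|+\|\Psi_\e-u^\e\|_+\le(C\eta)^{P+1}$. To finish, we remove the five terms with $P<p\le Q$ from $M$ and $u^\e$, using~\eqref{e.terms}, \eqref{e.terms.x} and $K\le C^P\lambda^{1/2}$.
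\end{proof}

\section{Expansions for the Branches of a Multiple Eigenvalue}

\subsection{Higher order expansions for each branch}

Theorem~\ref{t.cluster} reduces Theorem~\ref{t.branches} to the perturbation theory of a simple eigenvalue of a matrix, as in~\cite[Chapter~II]{Ka}.

\begin{proof}[Proof of Theorem~\ref{t.branches}]
\emph{Step 1. The matrix $M_2$.} Since $v_1=-GA_1\Phi$, we have $F_2=\langle(TGA_1+BGA_2)\Phi\rangle$. Therefore
\begin{equation}\label{e.M2}
M_2=\bigl(\Phi,\langle(A_1GA_2GA_1-BGB)\Phi\rangle\bigr),
\end{equation}
which is symmetric.

Let $D$ be a complex matrix with $|D-M_2|\le\sigma\lambda^2/8$, and let $\pi(D)$ be its Riesz projection for the circle of radius $\sigma\lambda^2/2$ about $\mu_2$. The Neumann series gives $|\pi(D)-\pi(M_2)|\le\frac13$. So $D$ has exactly one eigenvalue $\mu(D)$ inside this circle, and it is simple. Its eigenvector $\xi(D):=\pi(D)\xi_0/(\xi_0\cdot\pi(D)\xi_0)$ satisfies $|\xi(D)|\le2$. Both $\mu(D)$ and $\xi(D)$ are holomorphic in $D$ and real for real $D$. By Cauchy's estimates, their Lipschitz constants on the ball $|D-M_2|\le\sigma\lambda^2/16$ are at most $C$ and $C/(\sigma\lambda^2)$, respectively.

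\smallskip

\emph{Step 2. The coefficients.} Proposition~\ref{p.bounds}, with $n=3p$ and $K=Cp\lambda^{1/2}$, gives $|M_p|\le\gamma(Cp^2\lambda\gamma^{-1/2})^p$. Thus $|M_2|\le C\lambda^2$, and $|M_p|\le\lambda^2(C\eta/\e)^{p-2}$ for $3\le p\le P+2$. Put $t:=\eta/\sigma$ and $D(z):=\sum_{p=0}^Pz^pM_{p+2}$. For a small $c_1(\data)>0$, we then have $|D(z)-M_2|\le\sigma\lambda^2/32$ whenever $|z|\le c_1\e/t$.

For $p\le P$, let $\mu_{p+2}$ and $\xi_p$ be the $p$th Taylor coefficients of $\mu(D(z))$ and $\xi(D(z))$ at zero. They depend only on $M_2,\dots,M_{p+2}$ and $\xi_0$, and so not on $\e$ or $P$.

\smallskip

\emph{Step 3. The error.} Let $D_\e:=\e^{-2}\bM_\e$. Theorem~\ref{t.cluster} at order $P+2$ gives $|D_\e-D(\e)|\le\lambda^2(C\eta)^{P+1}$. For small $c$, it follows that $|D_\e-M_2|\le\sigma\lambda^2/16$. The $N$ open discs of Step~1, one for each $r$, are disjoint, and each contains one eigenvalue of $D_\e$. Hence $\lambda_{\e,j+r}=\lambda+\e^2\mu(D_\e)$ is simple. Its eigenfunction $\psi_\e:=\Psi_\e\xi(D_\e)$ satisfies $(\Phi\xi_0,\psi_\e)=1$.

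The Lipschitz bounds and Cauchy's estimates in $z$ give
\begin{gather*}
\Bigl|\lambda_{\e,j+r}-\lambda-\sum_{p=2}^P\e^p\mu_p\Bigr|\le C\e^2\lambda^2(Ct)^{P-1}\le\gamma(Ct)^{P+1},\\
\Bigl|\xi(D_\e)-\sum_{k=0}^q\e^k\xi_k\Bigr|\le(Ct)^{q+1}\qquad\text{for }0\le q\le P.
\end{gather*}
The eigenfunction estimates now follow from Theorem~\ref{t.cluster}, \eqref{e.terms.x}, the bound $\|\nabla\Phi\|\le\lambda^{1/2}$ and the identity
\begin{equation*}
\psi_\e-\sum_{k+l\le P}\e^{k+l}u_l^\e\xi_k=(\Psi_\e-w_\e)\xi(D_\e)+\sum_{l=0}^P\e^lu_l^\e\Bigl(\xi(D_\e)-\sum_{k=0}^{P-l}\e^k\xi_k\Bigr),
\end{equation*}
in which $w_\e$ is the row from Theorem~\ref{t.cluster}.
\end{proof}

\subsection{An example}\label{ss.example}

We conclude with the example mentioned in Remark~\ref{r.compare}. Let $d=2$, $\ba(y)=\operatorname{diag}(1,2+\cos2\pi y_1)$ and $W(x)=x_1^2+\frac12x_2^2$. Then $\bchi=0$, and $\cL_0$ is a harmonic oscillator with both simple and multiple eigenvalues. We have $A_1\Phi=0$ and $B\Phi=A_2\Phi=-\cos(2\pi y_1)\,\partial_{x_2}^2\Phi$, so that
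\begin{equation*}
u_1=0,\qquad v_2=\frac{\cos2\pi y_1}{4\pi^2}\,\partial_{x_2}^2\Phi,\qquad
M_2=-\frac1{8\pi^2}\bigl(\partial_{x_2}^2\Phi,\partial_{x_2}^2\Phi\bigr)\ne0.
\end{equation*}
For the lowest eigenvalue, Theorem~\ref{t.simple} with $P=2$ gives $\nabla(\psi_\e-\phi)=\e(\nabla_yv_2)^\e+O(\e^2)$ in $L^2$. So the first-order expansion has an $H^1$ error of exact order $\e$, rather than $\e^2$.

The matrix $\mathbb D$ of~\cite[Lemma~5.1]{AV} has entries $\int(W-\lambda)\langle(\bchi\cdot\nabla\phi_r)(\bchi\cdot\nabla\phi_s)\rangle$. This is the contribution of $W-\lambda$ to the first term of~\eqref{e.M2}. In the example it vanishes, while $M_2$ does not.

\end{document}
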